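\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{query}[equation]{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sat}{\mathrm{sat}}

\begin{document}
\title[Integral obstructions]{Integral obstructions to flat regular compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

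\begin{abstract}
Let $A\to S$ be an abelian scheme over a dense open subset of a smooth complex
variety $\bar S$. Brosnan found obstructions, in rational local intersection
cohomology, to extending $A$ to a flat proper family over $\bar S$ with regular
total space. I show that his obstructions are not sufficient, and I give new
ones which apply to every abelian scheme. At each point of $\bar S$, the
vanishing cycles must span a saturated sublattice, namely the one determined by
the monodromy along a general line. The N\'eron component group along that line
bounds the number of components of the fiber from below. For nodal
degenerations I obtain a necessary and sufficient local criterion for a
compactification with irreducible fibers, and also one for arbitrary fibers
when the discriminant has normal crossings. Finally, I prove Brosnan's
conjecture on palindromic hyperplane sections of general complete
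intersections, with the exact list of exceptional multi-degrees.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a dense Zariski open subset of a smooth, quasi-projective, complex
variety $\bar S$ of dimension $d$, and let $\pi:A\to S$ be an abelian scheme of
relative dimension $g$. As in~\cite{Bro}, a \emph{regular compactification} of
$\pi$ is a proper morphism $\bar\pi:\bar A\to\bar S$ extending $\pi$, where
$\bar A$ is a regular scheme containing $A$ as a dense open subset.

\begin{query}[Brosnan]\label{q}
When does $\pi$ have a flat regular compactification? When does it have one
whose fibers are irreducible?
\end{query}

Brosnan showed that, if a flat regular compactification exists, then the local
intersection cohomology groups $\mathrm{IH}^j_s(R^1\pi_*\QQ)$ vanish for
$j\geq2$, and also for $j=1$ when $\bar A_s$ is irreducible
\cite[Corollary 1.5]{Bro}. These conditions depend only on the rational
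variation of Hodge structure. No condition of that kind can answer
Question~\ref{q}, because the answer is not invariant under isogeny (see
\S\ref{exs}). The purpose of this note is to find conditions on the integral
monodromy.

Fix a closed point $s\in\bar S$, a small ball $B$ around it, and
$t\in B\cap S$. Set $\Lambda=\rH_1(A_t,\ZZ)$, and let $\Gamma_s$ be the image of
$\pi_1(B\cap S,t)$ in $\mathrm{GL}(\Lambda)$. A \emph{branch} is an irreducible
component of $B\setminus S$ of dimension $d-1$. A \emph{meridian} is a loop
conjugate to a small circle around a general point of a branch. Writing
$M^{\sat}=\Lambda\cap(M\otimes\QQ)$ for $M\subset\Lambda$, define the
\emph{vanishing lattice}
\[
V_s:=\sum_{\gamma\text{ a meridian}}\bigl((\gamma-1)\Lambda\bigr)^{\sat}.
\]
Let $T_s\in\Gamma_s$ be the monodromy around $s$ on a general line through $s$
in local coordinates. It is well defined up to conjugacy. Let $\Phi_s$ be the
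torsion subgroup of $\Lambda/(T_s-1)\Lambda$.

\begin{theorem}\label{main}
Suppose $\bar\pi:\bar A\to\bar S$ is a flat regular compactification of $\pi$,
and let $s\in\bar S$.
\begin{enumerate}
\item We have $V_s=((T_s-1)\Lambda)^{\sat}$ and
$\pi_1(\bar A_s)\cong\Lambda/V_s$. In particular, $V_s$ is saturated and
$\pi_1(\bar A_s)$ is free abelian.
\item The number of irreducible components of $\bar A_s$ is at least the number
of orbits on $\Phi_s$ of the centralizer of $T_s$ in $\Gamma_s$. In particular,
$\Phi_s=0$ if $\bar A_s$ is irreducible.
\item If all fibers of $\bar\pi$ are irreducible and $T_s$ is unipotent, then
the branches with non-trivial monodromy form a normal crossing divisor at $s$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) make no assumption on the polarization, the monodromy or the
discriminant, and $\bar\pi$ need not be projective or relatively minimal. For
$d=1$, part (ii) is the classical fact that every N\'eron component appears on
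every regular model~\cite{BLR}. For related results on Lagrangian fibrations and
minimal models, see Arinkin--Fedorov~\cite{AF}, Kim~\cite{Kim} and
Koll\'ar~\cite{KolN}. The computation of $\pi_1(\bar A_s)$ is a purity argument,
like the one used for $R^1\bar\pi_*\ZZ$ by Dutta, Mattei and Shinder~\cite{DMS}.
Part (iii) resembles the smoothness criterion for compactified Jacobians of
Fantechi, G\"ottsche and van Straten~\cite{FGS}.

Call $A$ \emph{nodal at $s$} if it is principally polarized, $B\setminus S$ is a
union of branches $D_1,\dots,D_k$, and the monodromy has the following form.
There are primitive, pairwise orthogonal vectors $\delta_i\in\Lambda$ and
integers $m_i>0$ such that the meridians of $D_i$ act by the $m_i$-th power of
the Picard--Lefschetz transformation in $\delta_i$. In this case
Theorem~\ref{main} has a converse.

\begin{theorem}\label{nodal}
Suppose $A$ is nodal at $s$, and set $D=\bigcup D_i$.
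\begin{enumerate}
\item A flat regular compactification with irreducible fibers exists over some
\'etale neighborhood of $s$ if and only if $D$ has normal crossings at $s$,
every $m_i$ is $1$, and $\delta_1,\dots,\delta_k$ is part of a basis of
$\Lambda$.
\item Suppose $D$ has normal crossings at $s$. Then a flat regular
compactification exists over some \'etale neighborhood of $s$ if and only if
every subset of $\{\delta_1,\dots,\delta_k\}$ spans a saturated sublattice.
\end{enumerate}
\end{theorem}

The compactifications in the ``if'' directions are due to Engel, de Gaay Fortman
and Schreieder~\cite{EGS}, who also determined which Mumford constructions of
this type are regular. What is new is that the conditions are necessary for
arbitrary compactifications. I do not have a criterion for all abelian schemes,
and the existence statements above are only local on $\bar S$.

Now let $X\subset P=\PP^N$ be a smooth, non-degenerate subvariety of dimension
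$n+1$, and write $Y_s$ for the hyperplane section given by $s\in P^\vee$. Brosnan
calls $Y_s$ \emph{palindromic} if $b_{n+j}Y_s=b_{n-j}Y_s$ for all $j$, and
\emph{weakly palindromic} if this holds for $j>1$. For $n$ odd, let $J\to U$ be
the family of intermediate Jacobians of the smooth sections, and suppose it is a
non-constant abelian scheme. By \cite[Corollary 1.7]{Bro}, a flat regular
compactification forces every $Y_s$ to be weakly palindromic, and palindromic if
its fibers are irreducible. The next theorem gives an integral condition in
addition to these, and an exact converse for nodal sections.

\begin{theorem}\label{hyp}
Suppose $n$ is odd, $\rH^*(X,\ZZ)$ is torsion-free, and $J\to U$ is a
non-constant abelian scheme. Let $s\in P^\vee$.
\begin{enumerate}
\item If $J$ has a flat regular compactification over an \'etale neighborhood of
$s$, then $\rH_n(Y_s,\ZZ)$ is torsion-free.
\item Suppose $Y_s$ has only nodes and $\rH^{n-2}(X,\QQ)=0$. Then $J$ has a flat
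regular compactification with irreducible fibers over some \'etale neighborhood
of $s$ if and only if $Y_s$ is palindromic, $\rH_n(Y_s,\ZZ)$ is torsion-free,
and the nodes are linearly independent points of $P$.
\end{enumerate}
\end{theorem}

Hyperplane sections of a smooth complete intersection are always weakly
palindromic, so Brosnan's corollary never excludes a flat regular
compactification for such an $X$. In \S\ref{exs}, I use Theorem~\ref{hyp} to
exclude one for a smooth intersection of three quadrics in $\PP^7$.

Brosnan also conjectured that all hyperplane sections of a very general complete
intersection are palindromic once the degrees are large enough
\cite[Conjecture 4.4]{Bro}. He proved this for surfaces, and he deduced the same
conclusion for cubic $4$-folds from the work of Laza, Sacc\`a and
Voisin~\cite{LSV}. Marquand and Viktorova~\cite{MV} later determined exactly
which cubic $4$-folds have the property. The conjecture holds in the following
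sharp form, in which $n$ may have either parity.

\begin{theorem}\label{conj}
Fix a dimension $n+1\geq2$ and degrees $2\leq d_1\leq\dots\leq d_k$. For $X$ in a
dense Zariski open set of complete intersections of this type, every hyperplane
section of $X$ is palindromic, with three exceptions: even-dimensional quadrics,
even-dimensional intersections of two quadrics, and cubic surfaces. In those
cases every smooth $X$ has a non-palindromic hyperplane section.
\end{theorem}

\section{Proof of Theorem~\ref{main} (i) and (ii)}\label{sec2}

In this section $\bar\pi$ is a flat regular compactification. Passing to an
\'etale neighborhood of $s$, I assume that each component of $\bar S\setminus S$
through $s$ is analytically irreducible there. Choose $B$ so that the inclusion
of $\bar A_s$ in $\bar A_B:=\bar\pi^{-1}B$ is a homotopy equivalence.

\begin{lemma}\label{pi1}
The map $\Lambda\to\pi_1(\bar A_B)$ is surjective with kernel $V_s$. Moreover,
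$((T_s-1)\Lambda)^{\sat}\subset V_s$.
\end{lemma}

\begin{proof}
The zero section gives $\pi_1(A_{B\cap S})=\Lambda\rtimes\pi_1(B\cap S)$, and
this group surjects onto $\pi_1(\bar A_B)$.

Take a holomorphic disc $\Delta\to B$ sending $\Delta^*$ into $S$, and let
$\gamma$ be its boundary loop, joined to $t$. Let
$h\in((\gamma-1)\Lambda)^{\sat}$, and write $h=(\gamma-1)x$ with
$x\in\Lambda\otimes\QQ$. Then $x$ defines a torsion section of $A$ over
$\Delta^*$, whose boundary has class $(\pm h,\gamma)$. The section extends to a
map $\Delta\to\bar A_B$, because the closure of a torsion subscheme of $A$ is
proper over $\bar S$ and finite over $S$. So $(\pm h,\gamma)$ dies in
$\pi_1(\bar A_B)$. The case $h=0$ shows that $(0,\gamma)$ dies, and therefore so
does $h$.

Meridians generate $\pi_1(B\cap S)$. Applying the above to discs transverse to
the branches, we get a surjection $\Lambda/V_s\to\pi_1(\bar A_B)$. Applying it to
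a general line, we see that $((T_s-1)\Lambda)^{\sat}$ dies in $\pi_1(\bar A_B)$.

It remains to show that the homomorphism
$\Lambda\rtimes\pi_1(B\cap S)\to\Lambda/V_s$, $(h,\gamma)\mapsto h$, factors
through $\pi_1(\bar A_B)$. So we must show that it kills a small circle around
each divisor in $\bar A_B\setminus A$. By flatness, such a divisor dominates a
branch. The circle can therefore be taken over a small ball $B'$ around a general
point of that branch, and its class is $(h,\gamma^e)$ with $\gamma$ a meridian.
Both this class and $(0,\gamma)$ die in $\pi_1(\bar A_{B'})$, so $h$ does too. By
the local invariant cycle theorem \cite[6.2.9]{BBD}, every $\gamma$-invariant
linear form on $\Lambda\otimes\QQ$ comes from $\rH^1(\bar A_{B'},\QQ)$, and hence
kills $h$. Thus $h\in((\gamma-1)\Lambda)^{\sat}\subset V_s$.
\end{proof}

The next lemma is essentially contained in the work of Koll\'ar and
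Kov\'acs~\cite{KK}. I include a short proof which does not need $\bar\pi$ to be
projective.

\begin{lemma}\label{pic}
$G:=\Pic^0_{\bar A/\bar S}$ is a smooth group algebraic space over $\bar S$ of
relative dimension $g$, extending the dual abelian scheme $A^\vee$.
\end{lemma}

\begin{proof}
Set $\cK^i=R^i\bar\pi_*\omega_{\bar A}$. By Koll\'ar's theorems~\cite{Kol86},
applied to a smooth modification of $\bar A$ projective over $\bar S$, we have
$R\bar\pi_*\omega_{\bar A}\cong\bigoplus\cK^i[-i]$ and
$\cK^g\cong\omega_{\bar S}$. By Saito~\cite{Sai,SaiK}, $\cK^{g-1}$ is the lowest
Hodge piece of the Hodge module $\IC(R^{2g-1}\pi_*\QQ)$. By Hard Lefschetz, it is
then also the lowest Hodge piece of $\IC(R^1\pi_*\QQ)$.

The decomposition theorem makes $\IC(R^1\pi_*\QQ)[g-1]$ a direct summand of
$\bar\pi_*\QQ^H_{\bar A}[d+g]$. Apply $\mathrm{gr}^F_{-d-1}\mathrm{DR}$, which
commutes with proper direct images. We find that $\cK^{g-1}$, placed in degree
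$0$, is a direct summand of $R\bar\pi_*\Omega^{d+1}_{\bar A}$. Since $\bar\pi$ is
flat, the latter is locally a complex of vector bundles in non-negative degrees.
So $\cK^{g-1}$ has no higher Tor, and it is locally free of rank $g$.

By duality,
$R\bar\pi_*\cO\cong\bigoplus_iR\mathcal{H}om(\cK^{g-i},\omega_{\bar S})[-i]$. The
$i$-th summand is locally a complex of vector bundles in degrees $\geq i$, and
for $i=0,1$ it is a single vector bundle. Hence every fiber has $h^0(\cO)=1$ and
$h^1(\cO)=g$. So $\Pic_{\bar A/\bar S}$ is an algebraic space
\cite[Theorem 7.3]{Art}. At a point of the zero section it embeds, \'etale
locally, in $\bar S\times\mathbb{A}^g$. The point lies in the closure of
$A^\vee$, which has dimension $d+g$, so this embedding is open. Thus $\Pic$ is
smooth along the zero section. By translation, it is smooth along the identity
components of its fibers, and these form the open subgroup $G$.
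\end{proof}

Fix an isogeny $\mu:A^\vee\to A$. Let $R\subset\CC(\bar S)$ be a discrete
valuation ring with a center on $\bar S$, and let $\cN_R$ be the N\'eron model of
$A$ over $R$. By the N\'eron mapping property, $\mu$ extends to a homomorphism
$\phi_R:G_R\to\cN_R$.

\begin{lemma}\label{codim1}
If $R$ is the local ring of a prime divisor of $\bar S$, then $\phi_R$ is
\'etale.
\end{lemma}

\begin{proof}
In characteristic zero, isogenies induce \'etale maps of N\'eron models. So it
suffices to treat the map from $G_R$ to the N\'eron model $\cN^\vee$ of $A^\vee$.
Replace $R$ by its strict henselization, with residue field $\kappa$ and fraction
field $K$. Since $\bar A_R$ is regular, every point of
$A^\vee(K)=\cN^\vee(R)$ comes from a line bundle on $\bar A_R$. Modulo $G(R)$,
these line bundles embed in the N\'eron--Severi group of $\bar A_\kappa$, which is
finitely generated. As $\cN^\vee(R)\to\cN^\vee(\kappa)$ is onto, the cokernel of
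$G(\kappa)\to\cN^\vee(\kappa)$ is finitely generated. The points of a non-trivial
connected commutative algebraic group over $\kappa$ form a non-zero divisible
group, which cannot be finitely generated. So $G_\kappa$ surjects onto the
identity component of $\cN^\vee_\kappa$. Both groups have dimension $g$, and the
lemma follows.
\end{proof}

Shrink $\bar S$ so that it has \'etale coordinates $u_1,\dots,u_d$ centered at
$s$, and so that there is a relative $g$-form $\omega$ on $A$ with $\mu^*\omega$
generating $\det(\mathrm{Lie}\,G)^\vee$. Set
\[
\Omega:=\omega\wedge du_1\wedge\dots\wedge du_d .
\]
This is a rational top form on $\bar A$, regular on $A$. By Lemma~\ref{codim1},
$\omega$ generates the invariant $g$-forms on the N\'eron model at every prime
divisor $D$ of $\bar S$. A prime divisor $Q\subset\bar A$ disjoint from $A$ lies
over such a $D$, by flatness. If $Q$ has multiplicity one in $\bar\pi^*D$, then
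$\bar\pi$ is smooth at its generic point. The N\'eron mapping property then shows
that $\Omega$ has no pole along $Q$.

The form $\Omega$ can have poles along the remaining divisors $Q$, which I call
\emph{multiple}. The next lemma keeps them away from the valuations that matter.
Let $E$ be the exceptional divisor of the blow-up of $\bar S$ at $s$.

\begin{lemma}\label{mult}
Let $v$ be a discrete valuation of $\CC(A)$ whose restriction to $\CC(\bar S)$ is
$\mathrm{ord}_E$, and let $Z\subset\bar A_s$ be its center. Then no multiple
divisor contains $Z$.
\end{lemma}

\begin{proof}
Suppose $Z\subset Q$, where $Q$ is multiple and lies over $D=\{f=0\}$. Choose
smooth points $b_j\to s$ of $D$ such that $df(b_j)/|df(b_j)|$ converges to a
covector $\xi\neq0$ at $s$.

Let $z$ be any closed point of $Z$. The fibers of $Q\to D$ have dimension at most
$g$. Cutting $Q$ by $g$ general hypersurfaces through $z$, we get a germ of
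dimension $d-1$ which is finite over $(D,s)$. It surjects onto $(D,s)$, because
that germ is irreducible. So, for large $j$, there are points $z_j\in Q$ over
$b_j$ with $z_j\to z$. Since $Q$ is multiple, $d(f\circ\bar\pi)$ vanishes at
$z_j$. Passing to the limit gives $\xi\circ d\bar\pi_z=0$.

The covector $\xi$ does not depend on $z$. Let $l$ be the linear form in the
$u_i$ with differential $\xi$. Then $l\circ\bar\pi$ and its differential both
vanish along $Z$, so $v(l)\geq2$. But $\mathrm{ord}_E(l)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (i) and (ii)]
Let $R$ be the local ring of $E$, with uniformizer $\varpi$, and write
$\cN=\cN_R$. The invariant $g$-forms on $\cN$ are generated by $\varpi^c\omega$
for some $c\in\ZZ$. Pulling back by $\phi_R$ shows that $c\geq0$, with equality
if and only if $\phi_R$ is \'etale.

Let $F$ be an irreducible component of the special fiber of $\cN$, and let
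$Z\subset\bar A_s$ be the center of $\mathrm{ord}_F$. The form
$du_1\wedge\dots\wedge du_d$ vanishes to order $d-1$ along $E$. So $\Omega$ has
order $d-1-c$ along $F$. On the other hand, $\Omega$ is regular at the generic
point of $Z$ by Lemma~\ref{mult}. Recall that a divisor over a smooth variety
whose center $Z$ has codimension $e$ has discrepancy at least $e-1$, with
equality only for the exceptional divisor of the blow-up of $Z$. By flatness,
$e\geq d$. Therefore
\[
d-1-c\;\geq\;e-1\;\geq\;d-1 .
\]
It follows that $c=0$, that $Z$ is an irreducible component of $\bar A_s$, and
that $F$ is the divisor obtained by blowing up $Z$. In particular, $Z$ determines
$F$.

The inertia group of $R$ acts on the torsion of $A$ through $T_s$. So the
geometric component group of $\cN$ is $\Phi_s$, and the Tate module of the
identity component $\cN^0$ of the special fiber has rank $\rk\ker(T_s-1)$
\cite[\S\S2, 11]{SGA7}. The components $F$ correspond to the Galois orbits on
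$\Phi_s$. The Galois group acts through the fundamental group of a punctured
tubular neighborhood of a dense open subset of $E$. That group acts by elements
of $\Gamma_s$ commuting with $T_s$. This proves (ii).

Since $c=0$, the map $\phi_R$ induces an isogeny
$G_s\otimes\CC(E)\to\cN^0$. By the Kummer sequence and Lemma~\ref{pi1}, the Tate
module of $G_s$ has rank $b_1\bar A_s=\rk\Lambda/V_s$. Hence $V_s$ has the same
rank as $(T_s-1)\Lambda$. By Lemma~\ref{pi1}, $V_s$ contains the saturation of
$(T_s-1)\Lambda$. So the two are equal, and (i) follows.
\end{proof}

\section{Proofs of Theorem~\ref{main} (iii) and Theorem~\ref{nodal}}

I keep the notation of \S\ref{sec2}. I will also use the following consequence of
the theory of weak N\'eron models \cite[\S\S3.1, 4.3]{BLR}. Over a prime divisor
of $\bar S$, every component of the special fiber of the N\'eron model appears as
a divisor on $\bar A$.

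\begin{proof}[Proof of Theorem~\ref{main} (iii)]
Write $V=V_s$, $r=\rk V$ and $N=T_s-1$, so that $N^2=0$. Let
$\langle\ ,\ \rangle$ be a polarization form on $\Lambda$.

\emph{Step 1: the ranks of the local monodromies add up to $r$.}
By (i), $V^\perp=\ker N\supset V$. Each $\gamma-1$ with $\gamma\in\Gamma_s$ maps
$\Lambda$ into $V$, and so it kills $V^\perp$. Hence $\gamma\mapsto\gamma-1$ is a
homomorphism $\Gamma_s\to\Hom(L,V)$, where $L=\Lambda/V^\perp$. Let $N_i$ be the
image of a meridian of the branch $D_i$, and let $e_i$ be the multiplicity of
$D_i$ at $s$. Then $N=\sum e_iN_i$. The symmetric forms
$\langle N_ix,y\rangle$ are semi-definite, all of the same sign
\cite[\S10]{SGA7}.

By (ii), $N:L\to V$ is an isomorphism. So $N^{-1}N_i$ is an integral endomorphism
of $L$. It is self-adjoint for the definite form $\langle Nx,y\rangle$, and its
eigenvalues lie in $[0,1/e_i]$. The product of its non-zero eigenvalues is an
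integer, so they all equal $1$. Thus $e_i=1$ whenever $N_i\neq0$, and taking
traces gives
\begin{equation}\label{ranks}
\textstyle\sum_i\rk N_i=r .
\end{equation}

\emph{Step 2: a torus action.}
As the fibers are irreducible, $\bar A$ agrees with the N\'eron model at the
generic point of each vertical divisor. So $\Omega$ has no zeros or poles.
Likewise, sections of $\mathrm{Lie}\,G$ give, via $\mu$, vertical vector fields
on $\bar A$ which are regular in codimension one, hence everywhere. Their flows
extend the translation action of $A^\vee$ to a holomorphic action of $G$ on
$\bar A$. This action is algebraic, because it is also a rational map.

By the exponential sequence, each
$\nu\in\pi_1(G_s)=\rH^1(\bar A_B,\ZZ)$ gives a section of $\mathrm{Lie}\,G$ over
$B$ whose flow is a circle action on $\bar A_B$. Its orbits in $A_t$ have class
$\mu_*\nu\in\Lambda$, and $\nu\mapsto\mu_*\nu$ is injective. Lemma~\ref{pi1},
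applied at $b\in B$, shows that
\begin{equation}\label{fix}
\mu_*\nu\in V_b\quad\text{if the circle action has a fixed point over $b$.}
\end{equation}

Since $T_s$ is unipotent, $\cN^0$ is semi-abelian of toric rank $r$. So is the
isogenous group $G_s$. Let $\TT$ be its maximal torus. The circle actions coming
from cocharacters of $\TT$ extend the action of $\TT$ to $\bar A_B$. By Borel's
theorem, $\TT$ has a fixed point $x\in\bar A_s$. By \eqref{fix}, the identity
component of the stabilizer of $x$ in $G_s$ has fundamental group of rank at most
$r$. So it equals $\TT$.

\emph{Step 3: the local form of $\bar\pi$ at $x$.}
Choose a local basis $\xi_1,\dots,\xi_g$ of $\mathrm{Lie}\,G$ in which
$\xi_1,\dots,\xi_r$ generate the action of $\TT$. The fields
$\xi_{r+1},\dots,\xi_g$ are independent at $x$. Linearizing the compact form of
$\TT$, we find an invariant slice through $x$ transverse to these fields, with
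coordinates $z_1,\dots,z_{d+r}$ in which $\TT$ acts diagonally. The contraction
of $\Omega$ with $\xi_1\wedge\dots\wedge\xi_g$ is a unit times
$du_1\wedge\dots\wedge du_d$. So, on the slice,
\begin{equation}\label{vol}
du_1\wedge\dots\wedge du_d=(\text{unit})\cdot z_1\cdots z_{d+r}\cdot\theta ,
\end{equation}
where $\theta\neq0$ is a constant-coefficient $d$-form in the $d\log z_j$.

Each $u_i$ is a power series in invariant monomials. Compare the coefficients of
$z_1\cdots z_{d+r}$ on the two sides of \eqref{vol}. We find invariant monomials
$w_1,\dots,w_d$, with linearly independent exponent vectors, whose product is
$z_1\cdots z_{d+r}$. Thus $w_j=\prod_{i\in I_j}z_i$ for a partition
$I_1,\dots,I_d$ of the indices. The exponents of invariant monomials span a space
of dimension $d$, so every invariant monomial is a monomial in the $w_j$. Hence
the $u_i$ are holomorphic functions of the $w_j$. By \eqref{vol}, their Jacobian
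is a unit. So $w_1,\dots,w_d$ are local coordinates on $\bar S$ at $s$.

The image of $\TT$ in the diagonal torus has dimension $r$, so it is the whole
subgroup fixing $w_1,\dots,w_d$. Therefore a subtorus of $\TT$ of rank $|I_j|-1$
fixes the locus $\{z_i=0\text{ for }i\in I_j\}$, which maps onto $\{w_j=0\}$. If
$|I_j|\geq2$, then \eqref{fix} shows that $\{w_j=0\}$ is a branch $D_i$ with
$\rk N_i\geq|I_j|-1$. Now $\sum_j(|I_j|-1)=r$. By \eqref{ranks}, these coordinate
hyperplanes account for all the branches with $N_i\neq0$.
\end{proof}

The existence result I need is the following \cite[Theorem 7.1]{EGS}.

\begin{theorem}[Engel--de Gaay Fortman--Schreieder]\label{egs}
Suppose $A$ is nodal at $s$, the divisor $D$ has normal crossings, and every
subset of the $\delta_i$ spans a saturated sublattice. Then, over an \'etale
neighborhood of $s$, $A$ has a flat projective extension with relatively trivial
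canonical bundle which is, analytically locally, a product of a smooth morphism
and maps $(x,y)\mapsto xy$. In particular, its total space is regular and its
fibers are reduced.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{nodal}]
Suppose $D$ has normal crossings. Each subset of the $\delta_i$ spans the lattice
$V_b$ for some $b$ near $s$. So (ii) follows from Theorem~\ref{main} (i) and
Theorem~\ref{egs}.

For (i), let $V=V_s^{\sat}$. The polarization is principal, so it maps $\Lambda$
onto $V^\vee$. Hence
\begin{equation}\label{Phi}
\Phi_s\cong\operatorname{coker}\Bigl(\textstyle\sum_ie_im_i\,\delta_i\otimes\delta_i:V^\vee\to V\Bigr).
\end{equation}
Suppose there is a flat regular compactification with irreducible fibers. Then
$D$ has normal crossings by Theorem~\ref{main} (iii). By \eqref{ranks}, the
$\delta_i$ are linearly independent, and by Theorem~\ref{main} (i) they span a
saturated sublattice. Finally, $\prod m_i=|\Phi_s|=1$ by \eqref{Phi} and
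Theorem~\ref{main} (ii).

Conversely, suppose these conditions hold, and let $\bar A$ be the extension in
Theorem~\ref{egs}. By \eqref{Phi}, $\Phi_b=0$ for all $b$ near $s$. The divisor
of $\Omega$ is pulled back from the base, and it omits the N\'eron components. So
it is zero.

Let $R$ be the local ring of the exceptional divisor over $b$, and let
$\bar A^{\mathrm{sm}}$ be the smooth locus of $\bar\pi$. We saw in \S\ref{sec2}
that $c=0$, so $\omega$ generates the invariant $g$-forms on $\cN_R$. The
canonical map $\bar A^{\mathrm{sm}}_R\to\cN_R$ is therefore \'etale. It is also
birational and separated, so it is an open immersion. Since $\Phi_b=0$, the
special fiber of $\cN_R$ is irreducible. Hence so is $\bar A^{\mathrm{sm}}_b$,
which is dense in the reduced scheme $\bar A_b$.
\end{proof}

\section{Proof of Theorem~\ref{hyp}}

\begin{proof}
By the Lefschetz hyperplane theorem and duality, $\rH^*(Y_t,\ZZ)$ is torsion-free
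for $t\in U$, and $\Lambda=\rH_n(Y_t,\ZZ)$. A general point of the dual variety
gives a section with one node. The resulting vanishing cycles are conjugate up to
sign, and they generate the kernel of $\Lambda\to\rH_n(X,\ZZ)$ \cite{Lam}. This
kernel is saturated, and it is non-zero because $J$ is non-constant. So the
vanishing cycles are primitive. By the Picard--Lefschetz formula, $V_s$ is spanned
by the vanishing cycles of the one-nodal sections near $s$.

Fix a prime $p$. I claim that the specialization map
$\rH^n(Y_s,\FF_p)\to\rH^n(Y_t,\FF_p)$ is injective. Let $\ell$ be a general line
through $s$, and let $q$ be the projection to $\ell$ of
$\{(x,b)\in X\times\ell:x\notin Y_b\}$. This is an affine morphism from a smooth
variety of dimension $n+2$. By Artin's theorem \cite[4.1.2]{BBD},
$Rq_!\FF_p[n+2]$ lies in ${}^pD^{\geq0}$. So $R^nq_!\FF_p=0$, and
$R^{n+1}q_!\FF_p$ has no sections with finite support. The claim now follows from
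the exact sequence
\[
0\to\rH^n(X,\FF_p)\to\rH^n(Y_b,\FF_p)\to\rH^{n+1}_c(X\setminus Y_b,\FF_p),
\]
since specialization is injective on the outer terms.

Classes coming from $Y_s$ kill $V_s$. Under the hypothesis of (i), $\Lambda/V_s$
is torsion-free by Theorem~\ref{main}. So
\[
\dim\rH^n(Y_s,\FF_p)\leq\rk\Lambda/V_s\leq b_nY_s ,
\]
where the second inequality is the local invariant cycle theorem. This holds for
every $p$, so (i) follows from the universal coefficient theorem.

In (ii), the middle cohomology of $Y_t$ is primitive, so $J$ is principally
polarized. Let $y_1,\dots,y_k$ be the nodes of $Y_s$. Near $s$, the dual variety
has one smooth branch for each $y_i$, and its tangent hyperplane is the one
defined by $y_i$. Thus $J$ is nodal at $s$ with all $m_i=1$. The branches cross
normally exactly when the $y_i$ are linearly independent. The homology of $Y_s$
agrees with that of $Y_t$ outside the exact sequence
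\[
0\to\rH_{n+1}Y_t\to\rH_{n+1}Y_s\to\ZZ^k
\xrightarrow{(\delta_i)}\Lambda\to\rH_nY_s\to0 .
\]
So the $\delta_i$ are part of a basis if and only if $Y_s$ is palindromic and
$\rH_n(Y_s,\ZZ)$ is torsion-free. Now apply Theorem~\ref{nodal} (i).
\end{proof}

\section{Proof of Theorem~\ref{conj}}

In this section all coefficients are rational. Let $X\subset\PP^N$ be a smooth
complete intersection with equations $f_1,\dots,f_k$ of degrees
$2\leq d_1\leq\dots\leq d_k$, and let $Y=X\cap\{x_0=0\}$. Along the singular locus
of $Y$, $dx_0$ is a nowhere vanishing section of $\bigoplus\cO(1-d_i)$. So that
locus is finite. It follows that $Y$ has the Betti numbers of $\PP^n$ outside
degrees $n$ and $n+1$. Write $\rH_j(\cdot)_0$ for the kernel of the map to
$\rH_j(\PP^N)$. Then $Y$ is palindromic if and only if $\rH_{n+1}(Y)_0=0$.

The first lemma is a connectivity statement of the kind proved by
Dimca~\cite{Dim}. I give a direct argument.

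\begin{lemma}\label{inj}
The map $\rH_{n+1}(Y)\to\rH_{n+1}(X)$ is injective.
\end{lemma}

\begin{proof}
It suffices to show that $\rH^{n+2}_c(X\setminus Y)=0$. For $j\geq2$, replace
$f_j$ by $f_j+g_jf_1$ with $g_j$ general of degree $d_j-d_1$. Set
$Z=\{f_2=\dots=f_k=0\}$ and $Z'=Z\cap\{x_0=0\}$. Both are smooth off $X$ by
Bertini. Clearly $Z$ is smooth along $X$, and $Z'$ is smooth at the smooth points
of $Y$. At each of the finitely many singular points $y$ of $Y$, smoothness of
$Z'$ is a non-empty open condition on the values $g_j(y)$. So $Z$ and $Z'$ are
smooth complete intersections, of dimensions $n+2$ and $n+1$. Above the middle
degree their cohomology is spanned by powers of the hyperplane class. The exact
sequence of the pair then gives $\rH^{n+4}_c(Z\setminus Z')=0$.

Consider $\psi=f_1/x_0^{d_1}:Z\setminus Z'\to\CC$, whose fiber over $0$ is
$X\setminus Y$. It is compactified by
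$\{(x,a)\in Z\times\CC:f_1=ax_0^{d_1}\}$, with boundary $Y\times\CC$. Because
$d_1\geq2$, this compactification is smooth over $\CC$ along the boundary. So
there are no vanishing cycles at infinity, and the critical points of $\psi$ are
isolated. The vanishing cycles are thus concentrated in degree $n+1$.

It follows that $R^{n+3}\psi_!\QQ$ is a local system, and that
$R^{n+2}\psi_!\QQ$ surjects onto a local system with finitely supported kernel.
Local systems on $\CC$ are constant, and $0$ is a regular value of $\psi$. Hence
\[
\rH^0_c(\CC,R^{n+3}\psi_!\QQ)=0,\qquad
\rH^2_c(\CC,R^{n+2}\psi_!\QQ)\cong\rH_c^{n+2}(X\setminus Y).
\]
By the Leray spectral sequence, the second group injects into
$\rH^{n+4}_c(Z\setminus Z')=0$.
\end{proof}

\begin{lemma}\label{small}
If $X$ is not a quadric, then $\dim\rH_{n+1}(Y)_0<\dim\rH_{n+1}(X)_0$.
\end{lemma}

\begin{proof}
Let $p_m$ be the primitive middle Betti number of a smooth $m$-dimensional
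complete intersection of multi-degree $(d_1,\dots,d_k)$. A general hyperplane
section $Y'$ of $Y$ is smooth and lies in the smooth locus of $Y$. Since
$Y\setminus Y'$ is affine of dimension $n$, the map
$\rH_{n+1}(Y)\to\rH_{n+1}(Y,Y\setminus Y')=\rH_{n-1}(Y')$ is injective. So
$\dim\rH_{n+1}(Y)_0\leq p_{n-1}$.

Put $a_i=d_i-1$. The standard formula for the Euler characteristic of a complete
intersection gives
\[
\sum_{m\geq0}p_mz^m=\frac1{(1+z)^2}\Bigl(\prod_i\frac{d_i}{1-a_iz}-1\Bigr).
\]
Telescoping the product, we get
\[
(1-z^2)\sum_{m\geq0}p_mz^m=
\sum_j\frac{a_j(1-z)}{1-a_jz}\prod_{i<j}\frac{d_i}{1-a_iz}.
\]
Each summand has non-negative coefficients. All coefficients are positive in the
second summand if $k\geq2$, and in the first if $d_1\geq3$. Hence
$p_{m}>p_{m-2}$ for all $m\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj}]
For odd-dimensional quadrics, $\rH_{n+1}(X)=0$ and Lemma~\ref{inj} suffices.
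Suppose $X$ is neither a quadric nor one of the listed exceptions. Then the
monodromy group of the universal family on $\rH_{n+1}(X)_0$ is Zariski dense in
the symplectic or orthogonal group (\cite[\S4.4]{Del}, \cite{Bea86}). In the
orthogonal case the dimension is $p_{n+1}>p_0\geq2$. So in both cases every
subgroup of finite index acts irreducibly.

The pairs $(X,s)$ with $Y_s$ non-palindromic form a constructible set. Suppose it
dominates the parameter space of smooth $X$. Then it contains a connected variety
which is finite and \'etale over a dense open subset of the parameter space, and
over which the family of pairs $(X,Y_s)$ is topologically locally trivial. By
Lemmas~\ref{inj} and~\ref{small}, $\rH_{n+1}(Y_s)_0$ is a non-zero proper
subspace of $\rH_{n+1}(X)_0$. It is stable under a subgroup of finite index in
the monodromy group, which is a contradiction.

In each exceptional case, a smooth $X$ of dimension $2m$ contains a linear space
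$\Pi$ of dimension $m$. Its class is not proportional to the class $h^m$ of a
linear section, since otherwise $\Pi^2=1/\deg X$ would not be an integer. A
hyperplane section containing $\Pi$ supports both classes. So it has
$b_{n+1}\geq2$, while $b_{n-1}=1$.
\end{proof}

\section{Examples}\label{exs}

\subsection*{Isogenous families}
Let $E_u$ be the cubic $y^2=x((x-1)^2-u)$ for $u\in\CC\setminus\{1\}$. The total
space is smooth, and the only singular fiber is the irreducible nodal curve
$E_0$. So the family $A=E_u\times E_v$ has a flat regular compactification with
irreducible fibers over $(\CC\setminus\{1\})^2$.

The $2$-torsion section $\tau=(0,0)$ is invariant under the monodromy around
$u=0$, so it is half the vanishing cycle. Set $A'=A/\langle(\tau,\tau)\rangle$.
Its lattice is $\Lambda+\ZZ\cdot\frac12(\delta_1+\delta_2)$, in which $\delta_1$
and $\delta_2$ are still primitive. The vanishing lattice
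$\ZZ\delta_1+\ZZ\delta_2$ at the origin is not saturated. By Theorem~\ref{main},
$A'$ has no flat regular compactification, although it has the same rational
variation of Hodge structure as $A$.

\subsection*{Intersections of three quadrics}
The torsion in the next example is of the kind discovered by Artin and
Mumford~\cite{AM}, and the degeneration of Prym varieties is of the kind studied
by Friedman and Smith~\cite{FS}.

\begin{theorem}
There is a smooth intersection $X$ of three quadrics in $\PP^7$ with a
palindromic, $12$-nodal hyperplane section $Y$ such that $\rH_3(Y,\ZZ)$ has
$2$-torsion. The family $J\to U$ attached to $X$ has no flat regular
compactification.
\end{theorem}

\begin{proof}
Let $C=C_3\cup C_4$ be the union of a smooth plane cubic and a general quartic.
Choose non-trivial $2$-torsion line bundles $\eta_j$ on $C_j$. They glue to a
$2$-torsion line bundle $\eta$ on $C$, with a choice of sign at each of the $12$
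nodes.

Each $\rH^0(C_j,\eta_j(2))$ has dimension $6$, so $\rH^0(C,\eta(2))$ is the kernel
of a $12\times12$ evaluation matrix. Its determinant is multilinear in the signs,
and the coefficients are products of complementary $6\times6$ minors. Some six
nodes impose independent conditions on $\eta_4(2)$, since its degree is less than
$12$. Any six do so on $\eta_3(2)$, since they are general points of $C_3$. So we
can choose the signs to make $\eta(2)$ a theta characteristic without sections.

By \cite[Ch.~VI]{Bea77} (see also \cite[Theorem B]{Bea00}), $C$ is then the
discriminant of a net of quadrics $\sum\lambda_iQ_i$ in $\PP^6$ with corank one
along $C$. The double cover $\widetilde C\to C$ parametrizing rulings is the
\'etale cover defined by $\eta$. Let $Y$ be the base locus of the net. For this
net and all nearby ones, the singular points of the base locus and of the
discriminant both correspond to the singular points of
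$\{\sum\lambda_iQ_i(x)=0\}\subset\PP^2\times\PP^6$, and the singularities are
stably equivalent. So $Y$ has $12$ nodes. For general linear forms $l_i$, the
variety $X=\{Q_i+x_0l_i=0\}\subset\PP^7$ is smooth, by Bertini and a check at the
nodes. It has $Y$ as a hyperplane section.

For a nearby smooth section $Y_t$, the intermediate Jacobian is the Prym variety
of $\widetilde C_t\to C_t$ \cite[Ch.~VI]{Bea77}. So $\Lambda$ is the
anti-invariant part of $\rH_1(\widetilde C_t,\ZZ)$. The $i$-th node of $C$ gives
two vanishing loops $\gamma_i^\pm$ on $\widetilde C_t$, exchanged by the
involution. The curve $\widetilde C$ has exactly two components. Hence, with
suitable orientations, these loops span a saturated sublattice with the single
relation $\sum(\gamma_i^++\gamma_i^-)=0$.

The vanishing cycles of $Y$ are the primitive vectors
$\delta_i=\gamma_i^+-\gamma_i^-$. They are linearly independent, so $Y$ is
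palindromic. But $\frac12\sum\delta_i=\sum\gamma_i^+$ lies in $\Lambda$. So
$\rH_3(Y,\ZZ)=\Lambda/\langle\delta_i\rangle$ has $2$-torsion, and
Theorem~\ref{hyp} (i) applies.
\end{proof}

\subsection*{Reducible fibers}
Let $Y$ be an irreducible plane quintic with four nodes. It is a hyperplane
section of a smooth quintic surface \cite[Lemma 4.7]{Bro}. It is palindromic and
has torsion-free homology, but its nodes are coplanar. By Theorem~\ref{hyp} (ii),
the Jacobians of the smooth hyperplane sections have no flat regular
compactification with irreducible fibers.

Finally, let $X$ be a smooth cubic $4$-fold having the Segre cubic as a
hyperplane section $Y_s$. A flat regular compactification of $J$ exists by a
theorem of Sacc\`a~\cite{Sac}, and Brosnan showed that its fiber over $s$ is
reducible \cite[Corollary 4.9]{Bro}. The ten vanishing cycles form a unimodular
system realizing the matroid $R_{10}$ \cite{Gwe}, which has $162$ bases. By
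\eqref{Phi} and the Cauchy--Binet formula, $|\Phi_s|=162$. The group $\Gamma_s$
acts trivially on $V_s$, and hence on $\Phi_s$. By Theorem~\ref{main} (ii), the
fiber over $s$ of every flat regular compactification has at least $162$
irreducible components.

\end{document}
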